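\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\touch}{\leftrightarrow}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Weighted trees and the Sobolev approximation problem in Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^2$ be a Jordan domain. A question of Amick asks whether $C^\infty(\R^2)$ is dense in $W^{k,p}(\Omega)$; for $k=1$ it is. We show that the answer is negative for every $k\ge2$ and $1\le p<\infty$. We also determine how much of the statement survives. In every Jordan domain, $C^\infty(\R^2)$ has the same closure as $W^{k,p}(\Omega)\cap W^{k-2,\infty}(\Omega)$, and the derivatives of orders $k-1$ and $k$ can always be approximated simultaneously. The proofs transfer the problem to a weighted tree.
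\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded domain, and let $W^{k,p}(\Omega)$ be the space of real-valued functions whose distributional derivatives of order at most $k$ lie in $L^p(\Omega)$. Its norm is
\[
\|F\|_{W^{k,p}(\Omega)}=\sum_{j=0}^k\|\nabla^jF\|_{L^p(\Omega)}.
\]
We regard $C^\infty(\R^2)$ as a subspace of $W^{k,p}(\Omega)$ by restriction. The slit disc shows that this subspace need not be dense. Slits are excluded if $\Omega$ is a \emph{Jordan domain}, that is, the inside of a simple closed curve.

Our subject is the \emph{Sobolev approximation problem}: If $\Omega$ is a Jordan domain, $k\ge1$, and $1\le p<\infty$, is $C^\infty(\R^2)$ dense in $W^{k,p}(\Omega)$? The question is attributed to C.~Amick (see \cite{amick}) and appears in a problem of P.~W.~Jones \cite{jones}.

For $k=1$ the answer is yes. This was proved by J.~Lewis \cite{lewis} for $p>1$, and by P.~Koskela and Y.~R.-Y.~Zhang \cite{kz} for all $p\ge1$. In the first-order case one may truncate $F$ and so assume that it is bounded. No such reduction is available in higher order; see the examples of V.~Maz'ya and Yu.~Netrusov \cite{mn}.

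For $k\ge2$, W.~Smith, A.~Stanoyevitch, and D.~Stegenga \cite{sss} obtained density theorems under extra hypotheses such as starshapedness. The closest result for general Jordan domains is due to D.~Nandi, T.~Rajala, and T.~Schultz \cite{nrs}, who proved density with respect to the top-order seminorm $\|\nabla^kF\|_{L^p(\Omega)}$. To our knowledge, the problem for the full norm has remained open for every $k\ge2$ and every $p$. One domain settles all of these cases.

\begin{thm}\label{thm:neg}
There is a Jordan domain $\Omega_0$ with rectifiable boundary and the following property. Let $k\ge2$ and $1\le p<q\le\infty$. Then there exist $F\in W^{k,p}(\Omega_0)$ and $c>0$ such that
\[
\|\nabla^j(F-G)\|_{L^p(\Omega_0)}+\|\nabla^k(F-G)\|_{L^p(\Omega_0)}\ge c\qquad(0\le j\le k-2)
\]
for every $G\in W^{k,p}(\Omega_0)$ with $\nabla^{k-2}G\in L^q(\Omega_0)$. If $k\ge3$, we can take $F\in W^{k-3,\infty}(\Omega_0)$.

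Moreover, the closure of $W^{k,q}(\Omega_0)$ in $W^{k,p}(\Omega_0)$ has infinite codimension. In particular, $C^\infty(\R^2)$ is not dense in $W^{k,p}(\Omega_0)$.
\end{thm}

The second theorem identifies the closure of the smooth functions.

\begin{thm}\label{thm:pos}
Let $\Omega$ be any Jordan domain, $k\ge2$, and $1\le p<\infty$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The subspaces $C^\infty(\R^2)$ and $W^{k,p}(\Omega)\cap W^{k-2,\infty}(\Omega)$ have the same closure in $W^{k,p}(\Omega)$.
\item For every $F\in W^{k,p}(\Omega)$ there exist $G_n\in C^\infty(\R^2)$ with
\[
\|\nabla^{k-1}(F-G_n)\|_{L^p(\Omega)}+\|\nabla^k(F-G_n)\|_{L^p(\Omega)}\to0.
\]
\end{enumerate}
\end{thm}

For example, a function in $W^{2,p}(\Omega)$ is a limit of functions in $C^\infty(\R^2)$ exactly when it is a limit of bounded functions. Theorem~\ref{thm:neg} shows that both parts are sharp: one cannot replace $k-2$ by $k-3$ in (a), or $k-1$ by any lower order in (b).

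The main idea comes from J.~Carruth and A.~Israel \cite{ci}. They linked second-order Sobolev functions in the plane to functions $\Phi$ on a weighted tree, with energy
\begin{equation}\label{eq:energy}
\sum_v|\Phi(v)-\Phi(\pi(v))|^p\,W_v^{2-p},
\end{equation}
where $\pi(v)$ is the parent of $v$. One passes to the tree by averaging a derivative over a region attached to each vertex. One returns to the plane by patching polynomials, with a factor of the vertical coordinate making up the difference in order. Their aim was the linear extension problem, since solved in the plane by D.~Yang, W.~Yuan, and Y.~Zhao \cite{yyz}.

We use this transfer twice. For Theorem~\ref{thm:neg} we realize a particular tree as a domain. Functions of finite energy on this tree move like a chain of levers, and the amplified motion defines a continuous functional that vanishes on smooth functions. For Theorem~\ref{thm:pos} we attach a tree with energy \eqref{eq:energy} to an arbitrary Jordan domain, and we stop $F$ gradually once its accumulated variation along a branch becomes large.

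Several other ingredients are borrowed. Domains made of rooms and passages are classical (see \cite{mazya}). Replacing a function by polynomials near the boundary is the method of \cite{kz,nrs}, and the Gehring--Hayman and separation properties were used for density problems in \cite{krz}. Composing a positive potential with a smooth cutoff is the smooth truncation of Maz'ya and Adams (see \cite[\S3.3]{ah}).

We now build the domain $\Omega_0$. Take integers $N\ge3$ and $n_0\ge2$, and a number $\mu\in\frac12\Z$ with $\mu>N+1$. For $n\ge n_0$ put
\begin{gather*}
\ell_n=2^{-n},\qquad s_n=2\ell_{n_0}-2\ell_n,\qquad f_n=s_n+\frac{\ell_n}{2^N+1},\\
r_n=\ell_n^{N+1},\qquad w_n=\ell_n^{\mu-1},\qquad t_n=\ell_n^{2\mu-N-1}.
\end{gather*}
Define the \emph{lever} $L_n$, the \emph{room} $R_n$, and the \emph{necks} $I_n,I_n'$ by
\begin{align*}
L_n&=[s_n+r_n,\,s_{n+1}]\times[-w_n,0], & I_n&=[s_n,\,s_n+r_n]\times[-t_n,0],\\
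R_n&=[f_n,\,f_n+\tfrac14\ell_n]\times[r_n,\,r_n+\tfrac14\ell_n], & I_n'&=[f_n,\,f_n+t_n]\times[0,r_n].
\end{align*}
The union of these rectangles over $n\ge n_0$ is an \emph{arm} of type $(N,\mu)$. List all admissible pairs as $(N_i,\mu_i)$, $i\ge1$. Let $A_i$ be the arm of type $(N_i,\mu_i)$ with $n_0=i+5$, translated by $(0,2^{-i})$. We set
\[
Q^0=[-2,0]\times[-1,1],\qquad \Omega_0=\operatorname{int}\Big(Q^0\cup\bigcup_{i\ge1}A_i\Big).
\]

Theorem~\ref{thm:neg} is proved in Sections \ref{sec:domain} and \ref{sec:obstruction}, and Theorem~\ref{thm:pos} in Sections \ref{sec:tree} and \ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

From now on $k\ge2$ and $1\le p<\infty$. The letters $K,K_0,K_1,c_0$ stand for positive absolute constants. The relations $\lesssim$ and $\approx$ hide constants depending only on $k$ and $p$, unless we say otherwise. Points are written $x=(x^{(1)},x^{(2)})$, and $(F)_S$ is the mean of $F$ over $S$.

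For an axis-parallel rectangle $Q$, let $T_QU$ be the affine function with $(T_QU)_Q=(U)_Q$ and $\nabla T_QU=(\nabla U)_Q$.

\begin{lem}\label{lem:rect}
Every $U\in W^{2,p}(\operatorname{int}Q)$ is continuous up to the boundary of $Q$, and
\[
\|U-T_QU\|_{L^\infty(Q)}\lesssim\varepsilon(Q)\,\|\nabla^2U\|_{L^p(Q)},\qquad\varepsilon(Q):=(\diam Q)^2\,|Q|^{-1/p}.
\]
The constant does not depend on the shape of $Q$.
\end{lem}

\begin{proof}
On the unit square, smooth functions are dense in $W^{2,1}$ and satisfy
\[
\|U\|_\infty\le\|U\|_1+\|\partial_1U\|_1+\|\partial_2U\|_1+\|\partial_1\partial_2U\|_1.
\]
This gives continuity, and two applications of the Poincar\'e inequality give $\|U-T_QU\|_\infty\lesssim\|\nabla^2U\|_1$. Rescaling the two variables separately, we get $\|U-T_QU\|_{L^\infty(Q)}\lesssim(\diam Q)^2(|\nabla^2U|)_Q$ for every $Q$. Now apply H\"older's inequality.
\end{proof}

The next lemma is well known and is usually credited to Boman and Bojarski.

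\begin{lem}\label{lem:dilate}
For discs $B_i$, numbers $c_i\ge0$, and $\tau\ge1$,
\[
\Big\|\sum_ic_i\mathbf 1_{\tau B_i}\Big\|_{L^p(\R^2)}\lesssim\tau^2\Big\|\sum_ic_i\mathbf 1_{B_i}\Big\|_{L^p(\R^2)}.
\]
\end{lem}

\begin{proof}
For $\phi\ge0$ we have $\int_{\tau B_i}\phi\le\tau^2\int_{B_i}\mathcal M\phi$, where $\mathcal M$ is the uncentered maximal operator. Since $\mathcal M$ is bounded on $L^{p'}$, the claim follows by duality.
\end{proof}

Let $P$ be a polynomial of degree at most $k-1$, and let $B=B(z,r)$. Suppose that $|(\partial^\alpha P)_B|\le b\,r^{k-1-|\alpha|}$ for all $|\alpha|\le k-1$. By scaling and the equivalence of norms in finite dimensions,
\begin{equation}\label{eq:poly}
|\partial^\gamma P(x)|\lesssim b\,(r+|x-z|)^{k-1-|\gamma|}\qquad(x\in\R^2,\ |\gamma|\le k-1).
\end{equation}

We also need some conformal geometry; see \cite[Chapters 1, 2, and 4]{pom}. Let $\Omega$ be a Jordan domain and $\varphi:\D\to\Omega$ a conformal bijection. By Carath\'eodory's theorem, $\varphi$ extends to a homeomorphism of the closures. Write $h$ for the hyperbolic distance, $[x,y]$ for the hyperbolic segment, and $\delta(x)=\dist(x,\partial\Omega)$. Let $\rho(x,y)$ be the infimum of the diameters of curves joining $x$ to $y$ in $\Omega$. This is a metric, and it agrees locally with the Euclidean one.

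\begin{enumerate}[label=\textbf{(C\arabic*)},leftmargin=*]
\item\label{c1} (Koebe distortion.) If $h(x,y)\le R$, then $\delta(x)\approx\delta(y)$ and $\rho(x,y)\approx|x-y|\approx\delta(x)h(x,y)$. The hyperbolic disc of radius $R$ about $x$ is a bi-Lipschitz image of a Euclidean disc of radius $\delta(x)$. These constants depend only on $R$.
\item\label{c2} (Gehring--Hayman.) $\diam[x,y]\lesssim\rho(x,y)$.
\item\label{c3} (Separation.) If $z\in[x,y]$, then every curve from $x$ to $y$ in $\Omega$ contains a point $z'$ with $\rho(z,z')\lesssim\delta(z)$.
\end{enumerate}

To obtain \ref{c3}, use the standard fact that a boundary arc of harmonic measure at least $1/4$ at $z$ can be reached from $z$ by a geodesic ray of length $\lesssim\delta(z)$. Two such rays, one on each side of the geodesic through $x$ and $y$, form a crosscut that every curve from $x$ to $y$ must meet.

\section{Properties of the domain $\Omega_0$}\label{sec:domain}

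When working in one arm, we use its untranslated coordinates. The definitions give $s_{n+1}-s_n=\ell_n$ and
\begin{gather}
t_n<w_n\le\ell_n^N,\qquad t_n<r_n,\qquad 2r_n<f_n-s_n\le\ell_n/9,\label{eq:sizes}\\
|L_n|\approx\ell_n^\mu,\qquad|I_n|=|I_n'|=\ell_n^{2\mu}.\label{eq:areas}
\end{gather}
So the levers and rooms are pairwise disjoint. The neck $I_{n+1}$ joins $L_n$ to $L_{n+1}$, the neck $I_n'$ joins $L_n$ to $R_n$, and $I_{n_0}$ joins $Q^0$ to $L_{n_0}$. There are no other contacts.

\begin{lem}\label{lem:jordan}
$\Omega_0$ is a Jordan domain with rectifiable boundary.
\end{lem}

\begin{proof}
The lower edge of an arm is a simple polygonal path in $\{x^{(2)}<0\}$ starting at $(0,-t_{n_0})$. The upper edge is a simple polygonal path in $\{x^{(2)}\ge0\}$. It starts at the origin and follows the axis, with one detour around each $I_n'\cup R_n$. The part of either path over $[s_n,s_{n+1}]$ has length $\lesssim\ell_n$, and both paths converge to $(2\ell_{n_0},0)$. Together with this point they form a simple arc of length $\lesssim\ell_{n_0}$, which meets $Q^0$ only at its ends.

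The arms lie in the disjoint strips $|x^{(2)}-2^{-i}|\le2^{-i-5}$. Hence $\partial\Omega_0$ arises from $\partial Q^0$ by replacing disjoint segments with disjoint arcs of summable lengths. It is therefore a rectifiable Jordan curve, and $\Omega_0$ is its inside.
\end{proof}

We associate a tree to each arm. Its vertices are symbols $b_n,c_n$ for $n\ge n_0$, its root is $b_{n_0}$, and $\pi(b_{n+1})=\pi(c_n)=b_n$. Each vertex $v$ has a plate $Q_v$, a neck $I_v$, a hinge $z_v$, and a scale $\ell_v$:
\[
(Q_v,I_v,z_v,\ell_v)=\begin{cases}(L_n,\ I_n,\ (s_n,0),\ \ell_n)&\text{if }v=b_n,\\(R_n,\ I_n',\ (f_n,0),\ \ell_n)&\text{if }v=c_n.\end{cases}
\]
For a family $P=\{P_v\}$ of affine functions, define
\[
\|P\|_*=|P_{b_{n_0}}(z_{b_{n_0}})|+\sum_{v\ne b_{n_0}}\ell_v^N\,|(P_v-P_{\pi(v)})(z_v)|+\sum_{n\ge n_0}\ell_n^N\,|P_{c_n}(z_{c_n})|.
\]

\begin{lem}[Lever Lemma]\label{lem:lever}
If $\|P\|_*<\infty$, then the limit
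\[
\Lambda(P)=\lim_{n\to\infty}(-2^N)^{-n}P_{b_n}(z_{b_n})
\]
exists, and $|\Lambda(P)|\le2\|P\|_*$.
\end{lem}

\begin{proof}
Let $\beta_n=P_{b_n}(z_{b_n})$. Since $(2^N+1)z_{c_n}=2^Nz_{b_n}+z_{b_{n+1}}$ and $P_{b_n}$ is affine,
\[
\beta_{n+1}+2^N\beta_n=(P_{b_{n+1}}-P_{b_n})(z_{b_{n+1}})+(2^N+1)\big[P_{c_n}(z_{c_n})-(P_{c_n}-P_{b_n})(z_{c_n})\big].
\]
Consecutive terms of the sequence $(-2^N)^{-n}\beta_n$ differ by $\ell_{n+1}^N|\beta_{n+1}+2^N\beta_n|$ in absolute value. As $(2^N+1)\ell_{n+1}^N\le2\ell_n^N$, the first term and all these differences together are bounded by $2\|P\|_*$.
\end{proof}

\section{The obstruction in $W^{k,p}(\Omega_0)$}\label{sec:obstruction}

Fix $q\in(p,\infty]$. Call an arm \emph{suitable} if its type satisfies
\begin{equation}\label{eq:suitable}
N\ge k+1,\qquad N+1<\sigma:=\mu/p<N+2,\qquad\mu/q<N.
\end{equation}
There are infinitely many suitable arms. Indeed, the interval $((N+1)p,(N+2)p)$ always meets $\frac12\Z$, and $(N+2)p/q\le N$ for all large $N$. In the next two lemmas we fix a suitable arm and let the implied constants depend on it.

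To $G\in W^{k,p}(\Omega_0)$ we assign the family $P(G)$ given by
\[
P_v(G)=T_{Q_v}\big(\partial_2^{k-2}G\big).
\]

\begin{lem}\label{lem:down}
For $G\in W^{k,p}(\Omega_0)$ and $0\le j\le k-2$,
\[
\|P(G)\|_*\lesssim\|\nabla^jG\|_{L^p(\Omega_0)}+\|\nabla^kG\|_{L^p(\Omega_0)}.
\]
If also $\nabla^{k-2}G\in L^q(\Omega_0)$, then $\Lambda(P(G))=0$.
\end{lem}

\begin{proof}
Write $U=\partial_2^{k-2}G$ and $P_v=P_v(G)$, and let $X$ be the right side of the inequality.

Fix $v\ne b_{n_0}$. Prolong $I_v$ into $Q_v$ to twice its length, and call the resulting rectangle $\tilde I_v$. By \eqref{eq:sizes}, the new half lies in $Q_v$. On that half, Lemma~\ref{lem:rect} gives
\[
|P_v-T_{\tilde I_v}U|\lesssim\big(\varepsilon(Q_v)+\varepsilon(\tilde I_v)\big)X.
\]
The difference is affine, so three times this bound holds on all of $\tilde I_v$. Next, $\tilde I_v$ and $Q_{\pi(v)}$ share a segment that ends at $z_v$ and whose relative interior lies in $\Omega_0$. Comparing $T_{\tilde I_v}U$ and $P_{\pi(v)}$ with $U$ on this segment, we obtain
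\begin{equation}\label{eq:jump}
|(P_v-P_{\pi(v)})(z_v)|\lesssim\big(\varepsilon(Q_{\pi(v)})+\varepsilon(\tilde I_v)+\varepsilon(Q_v)\big)X.
\end{equation}
By \eqref{eq:sizes} and \eqref{eq:areas},
\begin{equation}\label{eq:eps}
\ell_n^N\varepsilon(L_n)\approx\ell_n^{N+2-\sigma},\qquad\ell_v^N\varepsilon(\tilde I_v)\approx\ell_v^{3N+2-2\sigma},\qquad\ell_n^N\varepsilon(R_n)\lesssim\ell_n^N.
\end{equation}
All three exponents are positive by \eqref{eq:suitable}. So the first sum in $\|P\|_*$ is $\lesssim X$.

On the unit square, $\|\nabla^iG\|_p\lesssim\|\nabla^jG\|_p+\|\nabla^kG\|_p$ for $j\le i\le k$. We rescale this to $R_n$, with $i=k-2$ and $i=k-1$. Since $\dist(z_{c_n},R_n)\le\ell_n$, we get
\[
|P_{c_n}(z_{c_n})|\lesssim(|U|)_{R_n}+\ell_n(|\nabla U|)_{R_n}\lesssim\ell_n^{\,j-k+2-2/p}X\le\ell_n^{-k}X.
\]
As $N\ge k+1$, the second sum is $\lesssim X$. The same interpolation inequality on the fixed rectangle $L_{n_0}$ bounds the root term.

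Finally, suppose that $U\in L^q(\Omega_0)$. The hinge $z_{b_n}$ lies on the line through the top side of $L_n$, at distance $r_n$ from that side. Since $P_{b_n}$ is affine, Lemma~\ref{lem:rect} gives
\[
|P_{b_n}(z_{b_n})|\lesssim(|P_{b_n}|)_{L_n}\lesssim\ell_n^{-\mu/q}\|U\|_{L^q(\Omega_0)}+\varepsilon(L_n)X.
\]
After multiplication by $\ell_n^N$, this tends to zero by \eqref{eq:suitable} and \eqref{eq:eps}.
\end{proof}

We now go from the tree back to the plane.

\begin{lem}\label{lem:up}
There exists $F\in W^{k,p}(\Omega_0)$, vanishing outside the arm, with $\Lambda(P(F))=1$. If $k\ge3$, then $F\in W^{k-3,\infty}(\Omega_0)$.
\end{lem}

\begin{proof}
Set
\[
P_{b_n}(x)=(-2^N)^n\,\frac{f_n-x^{(1)}}{f_n-s_n},\qquad P_{c_n}=0.
\]
Then $\Lambda(P)=1$, and $(P_v-P_{\pi(v)})(z_v)=0$ for every $v\ne b_{n_0}$. Put
\[
\hat P_v(x)=\frac{(x^{(2)})^{k-2}}{(k-2)!}\,P_v(x),
\]
with the convention $\hat P_{\pi(b_{n_0})}=0$. Write $r_v=\ell_v^{N+1}$ for the length of $I_v$. Choose a smooth function $\eta_v$ of the lengthwise coordinate of $I_v$ that equals $0$ near the end containing $z_v$ and $1$ near the other end, with $|\nabla^l\eta_v|\lesssim r_v^{-l}$ for $l\le k$. Define
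\[
F=\hat P_v\ \text{ on }Q_v,\qquad F=\hat P_{\pi(v)}+\eta_v\,(\hat P_v-\hat P_{\pi(v)})\ \text{ on }I_v,
\]
and $F=0$ elsewhere. Then $F$ is smooth in $\Omega_0$. Each $P_v$ depends only on $x^{(1)}$, so $\partial_2^{k-2}F=P_v$ on $Q_v$, and $P(F)=P$.

On $L_n$, all derivatives of $F$ are $O(\ell_n^{-N-1})$. Hence $\|F\|_{W^{k,p}(L_n)}\lesssim\ell_n^{\sigma-N-1}$.

Let $v\ne b_{n_0}$. Both $x^{(2)}$ and $P_v-P_{\pi(v)}$ vanish at $z_v$. Therefore $\hat P_v-\hat P_{\pi(v)}$ is a homogeneous polynomial of degree $k-1$ in $x-z_v$, with coefficients $O(r_v^{-1})$. It follows that
\begin{equation}\label{eq:neck}
\big|\nabla^l\big[\eta_v(\hat P_v-\hat P_{\pi(v)})\big]\big|\lesssim r_v^{\,k-2-l}\quad\text{on }I_v\qquad(l\le k).
\end{equation}
Thus $\|F\|_{W^{k,p}(I_v)}\lesssim r_v^{-2}|I_v|^{1/p}=\ell_v^{2(\sigma-N-1)}$. The first neck contributes a finite amount. Since $\sigma>N+1$, we conclude that $F\in W^{k,p}(\Omega_0)$.

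Now let $l\le k-3$. On $L_n$ and on the necks touching it we have $|x^{(2)}|\le\ell_n^N$, so
\[
|\nabla^l\hat P_{b_n}|\lesssim|x^{(2)}|\,\ell_n^{-N}+|x^{(2)}|^2\ell_n^{-N-1}\lesssim1.
\]
Together with \eqref{eq:neck}, this shows that $\nabla^lF$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
The geometric assertions are Lemma~\ref{lem:jordan}. Take $F$ from Lemma~\ref{lem:up}. For $G$ and $j$ as in the theorem, Lemmas \ref{lem:lever} and \ref{lem:down} give
\[
1=\Lambda(P(F-G))\lesssim\|\nabla^j(F-G)\|_{L^p(\Omega_0)}+\|\nabla^k(F-G)\|_{L^p(\Omega_0)}.
\]
Each suitable arm yields a continuous functional $G\mapsto\Lambda(P(G))$ that vanishes on $W^{k,q}(\Omega_0)$. It takes the value $1$ on the function $F$ built in that arm and $0$ on those built in the other arms. So these infinitely many functionals are linearly independent.
\end{proof}

\section{The tree of a Jordan domain}\label{sec:tree}

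For the rest of the paper, $\Omega$ is an arbitrary Jordan domain, rescaled so that $\diam\Omega\le1$. We use the notation $\varphi,h,\delta,\rho$ of Section~\ref{sec:prelim}.

Let $V$ be the binary tree of dyadic arcs of $\partial\D$, with root $\emptyset$ and depth function $d$. We fix a linear order on $V$ in which vertices of smaller depth come first. If $\xi_v$ is the midpoint of the arc $v$, set
\[
x_v=\varphi\big((1-2^{-d(v)})\xi_v\big),\qquad W_v=\delta(x_v),\qquad B_v=B(x_v,W_v/2).
\]
The points $x_v$ are uniformly separated in the metric $h$.

\subsection{Shadows}

For $R>0$, define the \emph{shadow}
\[
S_v(R)=\varphi\big(\{\zeta\in\D:|\zeta-\xi_v|\le R\,2^{-d(v)}\}\big).
\]
It is relatively closed in $\Omega$. For $x\in\Omega$, let $\cV(x)=\{v:x\in S_v(20)\}$, and let $D(x)\ge0$ be the largest integer with $1-|\varphi^{-1}(x)|\le2^{-D(x)}$.

\begin{lem}\label{lem:shadow}
There is an absolute constant $K_0$ such that the following hold for all $x\in\Omega$ and $v,w\in\cV(x)$.
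\begin{enumerate}[label=\textbf{\upshape(S\arabic*)},leftmargin=*]
\item\label{s1} The set $\cV(x)$ has $\lesssim1$ vertices of each depth, and none of depth greater than $D(x)+5$. For each $d\le D(x)$, some vertex $u$ of depth $d$ satisfies $x\in S_u(5)$.
\item\label{s2} If $|d(v)-d(w)|\le5$, then $h(x_v,x_w)\le K_0$. If $d(v)\ge D(x)$, then $h(x,x_v)\le K_0$.
\item\label{s3} If $d(v)\le d(w)$, then $W_w+|x-x_w|\lesssim W_v+\rho(x,x_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\varphi^{-1}(x)=t\xi$ with $|\xi|=1$ and $0\le t<1$. The points $\xi_u$ of depth $d$ are equally spaced, and one of them lies within $4\cdot2^{-d}$ of $\xi$. Also, $v\in\cV(x)$ forces $2^{-D(x)-1}<1-t\le20\cdot2^{-d(v)}$. This proves \ref{s1}.

Let $y_d=\varphi(\min\{1-2^{-d},t\}\,\xi)$. These points lie in order on $[\varphi(0),x]$. We have $h(y_d,y_{d+1})\lesssim1$, and $y_d=x$ for $d>D(x)$. For $v\in\cV(x)$, the preimages of $x_v$ and $y_{d(v)}$ are at distance $\approx2^{-d(v)}$ from $\partial\D$ and $\lesssim2^{-d(v)}$ from each other. Thus $h(x_v,y_{d(v)})\lesssim1$, and \ref{s2} follows.

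By \ref{c1} and \ref{c2}, the segment $[y_{d(v)},x]$ has diameter $\lesssim W_v+\rho(x,x_v)$. It contains $y_{d(w)}$. Since $\delta$ is $1$-Lipschitz, both $|x-y_{d(w)}|$ and $\delta(y_{d(w)})$ obey the same bound. Now \ref{s3} follows from \ref{c1}.
\end{proof}

We write $v\touch w$ if $h(x_v,x_w)\le K_0$. In this case $W_v\approx W_w$, and each $v$ has $\lesssim1$ such neighbors. Let $\Delta_v$ be the hyperbolic disc about $x_v$ of a fixed radius greater than $K_0$, chosen so that $B_w\subset\Delta_v$ whenever $v\touch w$. The sets $\Delta_v$ have bounded overlap.

\subsection{Cutoff functions}

A shadow may be much larger than $W_v$. The next lemma cuts it off using only a region of size $W_v$.

\begin{lem}\label{lem:cutoff}
There are an absolute constant $K_1\ge1$ and functions $\Psi_v\in C^\infty(\R^2)$, $0\le\Psi_v\le1$, with the following properties.
\begin{enumerate}
\item $\Psi_v=1$ on $S_v(5)$, and $\Psi_v=0$ on $\Omega\setminus S_v(20)$.
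\item $|\nabla^l\Psi_v|\lesssim W_v^{-l}$ on $\Omega$ for $l\le k$.
\item $\Psi_v$ is constant near every $x\in\Omega$ with $\rho(x,x_v)>K_1W_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R\in\{5,10\}$, $x\in S_v(R)$, and $y\in\Omega\setminus S_v(2R)$. We claim that, for absolute constants $c_0\le1\le K$,
\begin{enumerate}[label=(\roman*)]
\item $\rho(x,y)\ge c_0W_v$;
\item every curve from $x$ to $y$ in $\Omega$ meets $Z:=\{z\in\Omega:\rho(z,x_v)\le KW_v\}$.
\end{enumerate}
Put $r=2^{-d(v)}$. The segment $\varphi^{-1}([x,y])$ contains a point $\omega$ with $|\omega-\xi_v|=\frac32Rr$, and both of its ends are at least $\frac12Rr$ away from $\omega$. For any point $\omega$ on a hyperbolic segment in $\D$, the Euclidean distance to the nearer end is $\lesssim1-|\omega|$. Hence $1-|\omega|\approx r$. It follows that $h(\varphi(\omega),x_v)\lesssim1$ and $h(\varphi(\omega),x)\gtrsim1$. By \ref{c1}, $\diam[x,y]\gtrsim W_v$, so \ref{c2} gives (i). Applying \ref{c3} at $\varphi(\omega)$ gives (ii).

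Let $A$ be the union of $S_v(5)$ and all components of the open set $\Omega\setminus Z$ that meet $S_v(5)$. Let $A'=\{x\in\Omega:\rho(x,A)\ge c_0W_v\}$. By (ii), $A\subset S_v(10)$. By (i), $A'\supset\Omega\setminus S_v(20)$.

If $x\in\Omega\setminus(A\cup A')$, then a curve of diameter less than $c_0W_v$ joins $x$ to $A$. This curve meets $Z$, for otherwise $x$ would lie in one of the components included in $A$. Thus
\begin{equation}\label{eq:between}
\rho(x,x_v)\le(K+1)W_v\qquad(x\in\Omega\setminus(A\cup A')).
\end{equation}

Take a smooth partition of unity $\{\eta_Q\}$ on $\R^2$, with $\eta_Q\ge0$ supported in a closed square $Q$ of diameter $c_0W_v/2$. We arrange that the squares have bounded overlap and $|\nabla^l\eta_Q|\lesssim W_v^{-l}$.

No connected set $Y\subset Q\cap\overline\Omega$ meets both $\overline A$ and $\overline{A'}$. Suppose that one did, and intersect the $\epsilon$-neighborhood of $\varphi^{-1}(Y)$ with $\D$. This set is open and connected, and its image under $\varphi$ meets $A$ and $A'$. For small $\epsilon$ the image has diameter less than $c_0W_v$, by the uniform continuity of $\varphi$. That contradicts the definition of $A'$.

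In a compact metric space, two closed sets that are not met by a common connected set can be separated by a set that is both open and closed. So $Q\cap\overline\Omega$ splits into two disjoint compact sets, the first containing $Q\cap\overline A$ and the second containing $Q\cap\overline{A'}$. Choose a smooth $\chi_Q:\R^2\to[0,1]$ equal to $1$ near the first and $0$ near the second. Set
\[
\Psi_v=\sum_Q\eta_Q\chi_Q.
\]
Then $\Psi_v=1$ on $A$ and $\Psi_v=0$ on $A'$, which gives Part 1. All derivatives of $\chi_Q$ of positive order vanish on $Q\cap\overline\Omega$, which gives Part 2. Part 3 follows from \eqref{eq:between} and continuity, with $K_1=K+1$.
\end{proof}

\section{The approximation scheme for $W^{k,p}(\Omega)$}\label{sec:approx}

Fix $F\in W^{k,p}(\Omega)$. For $v\in V$, let $P_v$ be the polynomial of degree at most $k-1$ with $(\partial^\alpha P_v)_{B_v}=(\partial^\alpha F)_{B_v}$ for $|\alpha|\le k-1$. Define $J_v$ in the same way, with $k-2$ in place of $k-1$. By \eqref{eq:poly},
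\begin{equation}\label{eq:PJ}
|\partial^\gamma(P_v-J_v)(x)|\lesssim|\nabla^{k-1}P_v|\,(W_v+|x-x_v|)^{k-1-|\gamma|}\qquad(|\gamma|\le k-1).
\end{equation}

The function $\Phi(v)=(\nabla^{k-1}F)_{B_v}$ has finite energy \eqref{eq:energy}. We need this fact in the following form, in which the numbers $a_v$ dominate the increments of $\Phi$.

\begin{lem}\label{lem:major}
There exist numbers $a_v\ge0$ and a function $g\in L^p(\Omega)$ such that:
\begin{enumerate}[label=\textbf{\upshape(A\arabic*)},leftmargin=*]
\item\label{a1} $a_w\lesssim a_v$ if $v\touch w$.
\item\label{a2} $|\partial^\gamma(P_w-P_v)(x)|\lesssim a_v(W_v+|x-x_v|)^{k-1-|\gamma|}$ if $v\touch w$ and $|\gamma|\le k-1$.
\item\label{a3} $|\partial^\gamma(F-P_v)|\le W_v^{k-|\gamma|}g$ almost everywhere on $\Delta_v$, for $|\gamma|\le k$.
\item\label{a4} $\sum\{a_v/W_v:|x-x_v|\le K_1W_v\}\le g(x)$ for $x\in\Omega$.
\end{enumerate}
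\end{lem}

\begin{proof}
Put
\[
e_v=\mathbf 1_{\Delta_v}\sum_{|\gamma|\le k}W_v^{|\gamma|-k}|\partial^\gamma(F-P_v)|,\qquad a_v^0=W_v^{1-2/p}\|\nabla^kF\|_{L^p(\Delta_v)}.
\]
By \ref{c1}, the Poincar\'e inequality holds on $\Delta_v$ with constant $\lesssim W_v$, and $|\Delta_v|\approx|B_v|$. Applying it repeatedly gives $\|e_v\|_p\lesssim\|\nabla^kF\|_{L^p(\Delta_v)}$. For $v\touch w$ and $|\alpha|\le k-1$, it follows that
\[
|(\partial^\alpha(P_w-P_v))_{B_w}|=|(\partial^\alpha(F-P_v))_{B_w}|\lesssim a_v^0W_v^{k-1-|\alpha|}.
\]
By \eqref{eq:poly}, property \ref{a2} holds for any $a_v\ge a_v^0$. By bounded overlap, $\sum_ve_v\in L^p(\Omega)$ and $\sum_v(a_v^0)^pW_v^{2-p}<\infty$.

To arrange \ref{a1} we use Rubio de Francia's iteration. The operator $(\mathcal Na)_v=\sum_{w\touch v}a_w$ has norm $\lesssim1$ on $\ell^p(V,W_v^{2-p})$. Set $a=\sum_{i\ge0}(2\|\mathcal N\|)^{-i}\mathcal N^ia^0$. Then $a\ge a^0$, $\mathcal Na\le2\|\mathcal N\|a$, and $\sum_va_v^pW_v^{2-p}<\infty$. Finally, let
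\[
g=\sum_ve_v+\sum_va_vW_v^{-1}\mathbf 1_{3K_1B_v}.
\]
Properties \ref{a3} and \ref{a4} are immediate. Lemma~\ref{lem:dilate} and the bounded overlap of the $B_v$ show that $g\in L^p(\Omega)$.
\end{proof}

We now define the approximating functions. For an integer $m\ge1$ and $d(v)=m$, put
\[
\theta_v=\Psi_v\prod_{\substack{d(w)=m\\w<v}}(1-\Psi_w),\qquad\theta_*=\prod_{d(w)=m}(1-\Psi_w),\qquad F_m=\theta_*F+\sum_{d(v)=m}\theta_vP_v.
\]
Then $\theta_*+\sum\theta_v=1$. By \ref{s1}, $\theta_*(x)=0$ whenever $x\in\Omega$ and $1-|\varphi^{-1}(x)|\le2^{-m}$. We also set $F_\infty=F$.

Fix a smooth nonincreasing function $\psi_0$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let
\[
\lambda\ge1+a_\emptyset+\max_\gamma\|\partial^\gamma P_\emptyset\|_{L^\infty(\Omega)},\qquad\psi(t)=\psi_0(t/\lambda).
\]
For $1\le m\le\infty$, define
\[
\phi_v=\psi\Big(\sum_{w<v}a_w\Psi_w\Big)-\psi\Big(\sum_{w\le v}a_w\Psi_w\Big),\qquad\phi^m=\psi\Big(\sum_{d(w)\le m}a_w\Psi_w\Big),
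\]
\[
F_{\lambda,m}=\phi^mF_m+\sum_{d(v)\le m}\phi_vJ_v.
\]
All sums are locally finite in $\Omega$, by \ref{s1}. The coefficients $\phi^m$ and $\phi_v$, $d(v)\le m$, are nonnegative and add up to $1$. The main estimate says that differentiating them costs no more than $g$.

\begin{lem}[Stopping Lemma]\label{lem:stop}
For $|\alpha|\le k$, let
\[
E^\alpha_{\lambda,m}=\phi^m\,\partial^\alpha F_m+\sum_{d(v)\le m}\phi_v\,\partial^\alpha J_v.
\]
Then, almost everywhere in $\Omega$ and uniformly in $\lambda$ and $m$,
\[
|E^\alpha_{\lambda,m}|\lesssim\lambda+g,\qquad|\partial^\alpha F_{\lambda,m}-E^\alpha_{\lambda,m}|\lesssim g.
\]
\end{lem}

\begin{proof}
Fix $x\in\Omega$. Let $v_1<\dots<v_\nu$ be the vertices of $\cV(x)$ of depth at most $m$. All other $\Psi_v$ with $d(v)\le m$ vanish near $x$. We abbreviate the subscript $v_n$ to $n$. By \ref{s1} and \ref{s2}, $v_1=\emptyset$ and $v_n\touch v_{n+1}$. Put $H_n=\sum_{i\le n}a_i\Psi_i$ and $J_{\nu+1}=F_m$. Summation by parts gives, near $x$,
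\begin{equation}\label{eq:abel}
F_{\lambda,m}=J_1+\sum_{n=1}^\nu\psi(H_n)\,(J_{n+1}-J_n).
\end{equation}
Let $\nu'$ be the largest $n\le\nu$ with $H_n(x)<2\lambda$; it exists because $H_1\le\lambda$. Let $\nu''=\min\{\nu'+1,\nu\}$.

We first claim that
\begin{equation}\label{eq:sum}
\sum_{n\le\nu''}a_n\lesssim\lambda,\qquad|\partial^\gamma P_n(x)|+|\partial^\gamma J_n(x)|\lesssim\lambda\quad(n\le\nu'',\text{ all }\gamma).
\end{equation}
For $2\le n\le\nu''$, property \ref{s1} provides $n'<n$ with $\Psi_{n'}(x)=1$ and $d(v_{n'})=\min\{d(v_n)-1,D(x)\}$. The two depths differ by at most $5$. Hence $a_n\lesssim a_{n'}$ by \ref{s2} and \ref{a1}, and each $n'$ serves $\lesssim1$ indices $n$. Since $n'\le\nu'$, the sum is $\lesssim a_1+H_{\nu'}(x)\le3\lambda$. The bound for $P_n$ follows by summing \ref{a2}, and the bound for $J_n$ then follows from \eqref{eq:PJ}.

Next we claim that, for $|\gamma|\le k$,
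\begin{equation}\label{eq:last}
|\partial^\gamma(F_m-P_\nu)(x)|\lesssim W_\nu^{k-|\gamma|}g(x)+\mathbf 1_{|\gamma|<k}\,a_\nu(W_\nu+|x-x_\nu|)^{k-1-|\gamma|}.
\end{equation}
If $d(v_\nu)<m$, then $F_m=F$ near $x$, and $d(v_\nu)\ge D(x)$ by \ref{s1}. So $x\in\Delta_\nu$ by \ref{s2}, and \ref{a3} applies. Suppose instead that $d(v_\nu)=m$. Near $x$,
\[
F_m-P_\nu=\theta_*(F-P_\nu)+\sum_w\theta_w(P_w-P_\nu),
\]
where $w$ runs over the vertices of $\cV(x)$ of depth $m$. All of them satisfy $w\touch v_\nu$, so the derivatives of order $l$ of $\theta_*$ and $\theta_w$ are $O(W_\nu^{-l})$ at $x$.

If $D(x)>m$, the first term vanishes near $x$. Otherwise $x\in\Delta_\nu$, and \ref{a3} bounds that term. For the sum, \ref{a2} suffices if every $\Psi_w$ is constant near $x$. If some $\Psi_w$ is not, then $|x-x_w|\le K_1W_w$ by Lemma~\ref{lem:cutoff}. In that case $|x-x_\nu|\lesssim W_\nu$, and $a_\nu/W_\nu\lesssim g(x)$ by \ref{a1} and \ref{a4}. The Leibniz rule and \ref{a2} then bound the derivative of the sum by a constant times $a_\nu W_\nu^{k-1-|\gamma|}\lesssim W_\nu^{k-|\gamma|}g(x)$. This proves \eqref{eq:last}.

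We have $\phi_n(x)=0$ for $n>\nu''$, and $\phi^m(x)=0$ unless $\nu'=\nu$. So \eqref{eq:sum} and \eqref{eq:last} give the first inequality of the lemma.

For the second, apply the Leibniz and chain rules to \eqref{eq:abel}, and expand each derivative of $H_n$ as a sum. The function $\psi$ and all its derivatives vanish at $H_n(x)$ when $n>\nu'$. We find that $(\partial^\alpha F_{\lambda,m}-E^\alpha_{\lambda,m})(x)$ is a sum of $\lesssim1$ expressions
\begin{equation}\label{eq:term}
\sum_{i_1,\dots,i_r\in\mathcal I}\ \prod_{t=1}^ra_{i_t}\partial^{\beta_t}\Psi_{i_t}(x)\ \cdot\ \Sigma,\qquad
\Sigma=\sum_{n=i}^{\nu'}\psi^{(r)}(H_n(x))\,\partial^\gamma(J_{n+1}-J_n)(x).
\end{equation}
Here $r\ge1$, each $\beta_t\ne0$, $\gamma+\sum_t\beta_t=\alpha$, and $i=\max_ti_t$. The set $\mathcal I$ consists of those $n\le\nu'$ for which $\Psi_n$ is not constant near $x$. Note that $|\gamma|\le k-1$.

Fix $i_1,\dots,i_r\in\mathcal I$, and let $W=\min_tW_{i_t}$. By Part 3 of Lemma~\ref{lem:cutoff} and \ref{s3},
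\[
W_n+|x-x_n|\lesssim W\qquad(i\le n\le\nu).
\]
For $i\le n\le\nu''$, write
\[
J_n-J_i=(J_n-P_n)+\sum_{l=i}^{n-1}(P_{l+1}-P_l)+(P_i-J_i)
\]
and apply \eqref{eq:PJ}, \ref{a2}, and \eqref{eq:sum}. If $\nu'=\nu$, treat $J_{\nu+1}-J_i=(F_m-P_\nu)+(P_\nu-J_i)$ in the same way, using also \eqref{eq:last}. The result is
\[
|\partial^\gamma(J_n-J_i)(x)|\lesssim(\lambda+Wg(x))\,W^{k-1-|\gamma|}\qquad(i\le n\le\nu'+1).
\]
The sequence $H_n(x)$ is nondecreasing. Therefore the sequence $\psi^{(r)}(H_n(x))$ has supremum and total variation $\lesssim\lambda^{-r}$. Another summation by parts gives
\[
|\Sigma|\lesssim\lambda^{-r}(\lambda+Wg(x))\,W^{k-1-|\gamma|}.
\]
Also $\prod_t|\partial^{\beta_t}\Psi_{i_t}(x)|\lesssim W^{|\gamma|-|\alpha|}$. Since $W\le1$ and $W^{-1}\le\sum_tW_{i_t}^{-1}$, the expression \eqref{eq:term} is bounded by a constant times
\[
\sum_{i_1,\dots,i_r\in\mathcal I}\ \prod_{t=1}^r\frac{a_{i_t}}{\lambda}\,\Big(g(x)+\sum_{t=1}^r\frac{\lambda}{W_{i_t}}\Big)\lesssim g(x)+\sum_{n\in\mathcal I}\frac{a_n}{W_n}\le2g(x).
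\]
In the last two steps we used \eqref{eq:sum} and \ref{a4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\mathcal C$ be the closure of $C^\infty(\R^2)$ in $W^{k,p}(\Omega)$. For finite $m$, the function $F_{\lambda,m}$ is the sum of an element of $C^\infty(\R^2)$ and of $\phi^m\theta_*F$. The latter has compact support in $\Omega$ and can be mollified. Hence $F_{\lambda,m}\in\mathcal C$.

On any compact subset of $\Omega$, we have $F_{\lambda,m}=F_{\lambda,\infty}$ for all large $m$, by \ref{s1}. By Lemma~\ref{lem:stop}, $|\partial^\alpha F_{\lambda,m}|\lesssim\lambda+g$ for $|\alpha|\le k$. Dominated convergence shows that $F_{\lambda,\infty}\in\mathcal C$.

Now let $\lambda\to\infty$. The function $\sum_va_v\Psi_v$ is locally bounded in $\Omega$. So on any compact subset, $F_{\lambda,\infty}=F$ for all large $\lambda$. Lemma~\ref{lem:stop} gives
\begin{equation}\label{eq:dom}
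|\partial^\alpha F_{\lambda,\infty}|\lesssim g+|\partial^\alpha F|+\sup_v|\partial^\alpha J_v|,
\end{equation}
uniformly in $\lambda$.

For $|\alpha|\ge k-1$ the last term is zero, because $J_v$ has degree at most $k-2$. Thus $\partial^\alpha F_{\lambda,\infty}\to\partial^\alpha F$ in $L^p(\Omega)$ for these $\alpha$. This proves (b).

Suppose that $F\in W^{k-2,\infty}(\Omega)$. Then the means $(\partial^\alpha J_v)_{B_v}$ are bounded uniformly in $v$. By downward induction on $|\alpha|$, so are the functions $\partial^\alpha J_v$ on the convex hull of $\Omega$. The right side of \eqref{eq:dom} is then in $L^p(\Omega)$ for all $|\alpha|\le k$, and $F\in\mathcal C$. Hence
\[
C^\infty(\R^2)\subset W^{k,p}(\Omega)\cap W^{k-2,\infty}(\Omega)\subset\mathcal C,
\]
which proves (a).
\end{proof}

\end{document}
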